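\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Tr{\operatorname{Tr}}
\def\Id{\operatorname{Id}}
\def\M{\mathcal{M}}
\begin{document}
\title[Affine gradient Ricci solitons and invariant 1-forms]
{Homogeneous affine surfaces: invariant 1-forms and gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous affine surface, affine gradient Ricci soliton, invariant 1-form, moving frame.}
\subjclass[2010]{53C21, 53B05}
\begin{abstract}
Brozos-V\'azquez, Garc\'ia-R\'io, and Gilkey classified the locally homogeneous affine surfaces which
are gradient Ricci solitons. We give a short, self-contained proof of their theorem, including the
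potential functions and the inequivalence of the models. It uses neither Opozda's classification nor
affine Killing vector fields. Apart from one elementary family and one isolated surface, every soliton
carries an invariant closed $1$-form. This form determines a frame, and the classification reduces to
two commutators of $2\times2$ matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Homogeneity and solitons}
On a homogeneous space, every function built naturally from the geometry is constant, so differential
equations tend to become algebraic. For affine surfaces, the locally homogeneous connections with
skew-symmetric Ricci tensor were found by Kowalski, Opozda, and Vl\'a\v sek \cite{KOV}. Opozda
\cite{Op} then showed that an arbitrary locally homogeneous affine surface belongs to one of three
families, now called Types $\mathcal A$, $\mathcal B$, and $\mathcal C$.

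Affine gradient Ricci solitons arose in the study of self-dual gradient Ricci solitons of neutral
signature \cite{BG}. The locally homogeneous ones were classified by Brozos-V\'azquez, Garc\'ia-R\'io,
and Gilkey \cite[Theorem~4.12]{BGG}. Their proof starts from Opozda's theorem and solves the soliton
equation within the Type~$\mathcal A$ and Type~$\mathcal B$ families. To obtain normal forms and to
decide which are isomorphic, it determines the Lie algebra of affine Killing vector fields of every
surface in these families; this is the longest part of \cite{BGG}. Some ingredients have other
treatments. There is a shorter proof of Opozda's theorem \cite{BGG19}, the Type~$\mathcal A$ surfaces
can be classified using the quasi-Einstein equation \cite{GV}, and Derdzinski \cite{D11} described
the moduli space in the skew-symmetric case. We shall prove the whole classification directly,
without appeal to any of these results.

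\subsection{Notational conventions}
Let $\M=(M,\nabla)$, where $M$ is a connected smooth surface and $\nabla$ is a torsion free connection.
Put $R(X,Y):=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\rho(Y,Z):=\Tr\{X\mapsto R(X,Y)Z\}$, and write
$\rho^s$ for the symmetric part of $\rho$. In dimension two,
\begin{equation}\label{E1.1}
R(X,Y)Z=\rho(Y,Z)X-\rho(X,Z)Y\,.
\end{equation}
A function $f$ on a connected open subset of $M$ is a {\it potential} if
$$\nabla df+\rho^s=0\,.$$
The triple $(M,\nabla,f)$ is an {\it affine gradient Ricci soliton} if $f$ is a potential on $M$. As our
results are local, we call $\M$ a {\it soliton} if there is a potential near each point.

Given a frame $(e_1,e_2)$, let $A_i$ be the matrix whose $j$-th column holds the components of
$\nabla_{e_i}e_j$. If $A_1$ and $A_2$ are constant and $[e_1,e_2]=\lambda e_2$, then \eqref{E1.1} reads
\begin{equation}\label{E1.2}
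R(e_1,e_2)=[A_1,A_2]-\lambda A_2=
\begin{pmatrix}\rho_{21}&\rho_{22}\\-\rho_{11}&-\rho_{12}\end{pmatrix}.
\end{equation}

\subsection{Local geometry and invariant tensors}
An {\it affine germ} is the germ of a diffeomorphism which preserves the connection. We assume throughout
that $\M$ is {\it locally homogeneous}, so that any two points are related by an affine germ, and that
$\M$ is {\it not flat}. Then $\rho$ vanishes nowhere. Two such surfaces are {\it isomorphic}, written
$\cong$, if there is an affine germ from one to the other.

A tensor field on $M$ is {\it invariant} if all affine germs of $\M$ preserve it. A tensor which is
constructed locally from $\nabla$, and which does not depend on the choices made, is globally defined and
invariant. An invariant function is constant, and an invariant tensor vanishes either everywhere or
nowhere.

\subsection{The homogeneous models}
A Type~$\mathcal A$ model is $\mathbb R^2$ with constant Christoffel symbols $\Gamma_{ij}{}^k$; it is
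homogeneous under translations. A Type~$\mathcal B$ model is $\mathbb R^+\times\mathbb R$ with
$\Gamma_{ij}{}^k=(x^1)^{-1}C_{ij}{}^k$ for constants $C_{ij}{}^k$. Its {\it standard frame}
$e_i:=x^1\partial_i$ satisfies $[e_1,e_2]=e_2$ and
$$
A_1=\begin{pmatrix}1+C_{11}{}^1&C_{12}{}^1\\C_{11}{}^2&1+C_{12}{}^2\end{pmatrix},\qquad
A_2=\begin{pmatrix}C_{12}{}^1&C_{22}{}^1\\C_{12}{}^2&C_{22}{}^2\end{pmatrix}.
$$
The transitive group $G$ of maps $(x^1,x^2)\mapsto(ux^1,ux^2+v)$, $u>0$, preserves this frame and hence
the connection. The following models and their names are those of \cite{BGG}.

\begin{definition}\label{D1.1}\rm
The Type~$\mathcal A$ models below have $\Gamma_{11}{}^2=\Gamma_{12}{}^2=0$. For $\M_2^c$ and $\M_3^c$
one requires $c^2+c\ne0$. The last two columns are computed in Lemma~\ref{L2.4}.
$$
\begin{array}{c|cccc|cc}
&\Gamma_{11}{}^1&\Gamma_{12}{}^1&\Gamma_{22}{}^1&\Gamma_{22}{}^2&\rho_{22}&\alpha\\\hline
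\M_1&-1&1&0&2&1&16\\
\M_2^c&-1&c&0&1+2c&c^2+c&16+4/(c^2+c)\\
\M_3^c&0&c&0&1+2c&c^2+c&16+4/(c^2+c)\\
\M_4^c&0&1&c&2&1&16\\
\M_5^c&-1&c&-1&2c&1+c^2&16c^2/(1+c^2)
\end{array}
$$
The Type~$\mathcal B$ models below are specified in the standard frame:
$$
\begin{array}{lll}
\mathcal P_{a,c}^\varepsilon:&A_1=\begin{pmatrix}s&0\\c&r+1\end{pmatrix},&
A_2=\begin{pmatrix}0&\varepsilon\\r&2\varepsilon c\end{pmatrix},\\[12pt]
\mathcal Q_c:&A_1=\begin{pmatrix}1&1\\c&1\end{pmatrix},&
A_2=\begin{pmatrix}1&0\\0&1\end{pmatrix},\\[12pt]
\mathcal N_2^{1/2}:&A_1=\begin{pmatrix}-1/2&1\\0&1/2\end{pmatrix},&
A_2=\begin{pmatrix}1&1/2\\-1/2&2\end{pmatrix}.
\end{array}
$$
For $\mathcal Q_c$, the parameter $c$ is arbitrary. For $\mathcal P_{a,c}^\varepsilon$, one takes
$\varepsilon=\pm1$, $c\ge0$, $(a,c)\ne(0,0)$, and
\begin{equation}\label{E1.3}
2r=a^2+2a-2\varepsilon c^2,\qquad s=r+a+2\,.
\end{equation}
\end{definition}

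\subsection{Outline of the paper}
The differentials of two potentials differ by a parallel $1$-form, so $df$ is invariant when there is
no non-zero parallel $1$-form. In Section~\ref{S2}, we show that $df$ can always be chosen invariant,
except possibly on an elementary family of {\it wave surfaces}. If $df=0$, then $\rho$ is skew-symmetric,
and Section~\ref{S3} supplies another invariant closed $1$-form, except on a single surface. In
Section~\ref{S4}, an invariant closed $1$-form yields a frame with constant matrices $A_i$, and
\eqref{E1.2} forces these to be the matrices of $\mathcal P_{a,c}^\varepsilon$ or of $\mathcal Q_c$. The
frame is intrinsic, so the same construction shows that the parameters are isomorphism invariants. This
replaces the analysis of Killing vector fields. The classification is Theorem~\ref{T4.4}.

Several tools are borrowed, although we prove all that we use. The invariants in Lemma~\ref{L2.3}, and
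the use of curvature to restrict parallel $1$-forms, come from \cite{BGG}. Wave surfaces have recurrent
curvature; normal forms for such connections go back to Wong \cite{W}, and related solitons appear in
\cite{BG}. The form $\phi$, the vector field $W$, and the flat connection $D$ of Section~\ref{S3} are taken
from Derdzinski \cite{D08,D11}, who traces the underlying flatness property to Norden. Canonical frames are
Cartan's method; a frame built from an invariant $1$-form and an invariant metric occurs in
\cite[Lemma~8.1]{D08}.

\section{Parallel 1-forms}\label{S2}

\begin{definition}\rm
We call $\M$ a {\it wave surface} if near some (hence every) point there is a function $h$ with
$dh\ne0$, $\nabla dh=0$, and $\rho=F(h)\,dh\otimes dh$.
\end{definition}

\begin{lemma}\label{L2.2}
Let $dh$ be a non-zero parallel $1$-form defined near a point of $M$.
\begin{enumerate}
\item $\ker dh=\{V:\rho(V,\cdot)=0\}$, and every parallel $1$-form is a constant multiple of $dh$.
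\item If some potential satisfies $df\wedge dh\equiv0$, then $\M$ is a wave surface.
\item If $\rho=F(h)\,dh\otimes dh$, then the potentials are the functions $f(h)$ with $f''=-F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $dh$ annihilates the left side of \eqref{E1.1}, $\rho(V,\cdot)=0$ for $V\in\ker dh$. As $\rho\ne0$,
no other vector has this property. Thus all non-zero parallel $1$-forms have the same kernel, and
Assertion~1 follows. If $f=f(h)$, then $\nabla df=f''\,dh\otimes dh$. If such an $f$ is a potential, then
$\rho^s(V,\cdot)=\rho(V,\cdot)=0$ for $V\in\ker dh$. So the $2$-form $\rho-\rho^s$ vanishes and
$\rho=-f''\,dh\otimes dh$. This proves Assertion~2. In Assertion~3, the given functions are potentials,
and by Assertion~1 any two potentials differ by $c_1h+c_0$.
\end{proof}

\subsection{Wave surfaces}
On a wave surface, $\nabla\rho=F'\,dh\otimes dh\otimes dh$. For any $X$ with $\rho(X,X)\ne0$, set
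$$
\alpha:=\frac{(\nabla_X\rho)(X,X)^2}{\rho(X,X)^3}=\frac{(F')^2}{F^3},\qquad
\sigma:=\operatorname{Sign}\rho(X,X)=\operatorname{Sign}F\,.
$$
These functions are invariant, hence constant, and $\sigma\alpha\ge0$.

\begin{lemma}\label{L2.3}
Two wave surfaces are isomorphic if and only if they have the same invariants $(\alpha,\sigma)$.
\end{lemma}

\begin{proof}
We recover the connection from $(\alpha,\sigma)$. Fix $P\in M$. The derivative of $|F|^{-1/2}$ has constant
square $|\alpha|/4$. After an affine change of $h$, we may therefore assume that $h(P)=0$ and
$$F(h)=\sigma\,(1+\tfrac12|\alpha|^{1/2}h)^{-2}\,.$$
The line bundle $\ker dh$ is parallel, and it is flat by \eqref{E1.1}. So it has a local parallel section
$V\ne0$. Let $\gamma$ be a geodesic with $\gamma(0)=P$ and $dh(\dot\gamma(0))=1$; then $h(\gamma(t))=t$. Flow
$\gamma(x^2)$ along $V$ for time $x^1$ to obtain coordinates with $\partial_1=V$ and $x^2=h$. Since
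$\partial_1$ and $dx^2$ are parallel, all Christoffel symbols vanish except $q:=\Gamma_{22}{}^1$. Now
$q(0,x^2)=0$ because $\gamma$ is a geodesic, and $\partial_1q=\rho_{22}=F$. Hence $q=x^1F(x^2)$.
\end{proof}

\begin{lemma}\label{L2.4}
The Type~$\mathcal A$ models of Definition~\ref{D1.1} are wave surfaces, with $\rho_{22}$ and $\alpha$ as
tabulated. Their potentials are the functions $f(x^2)$ with $f''-\Gamma_{22}{}^2f'+\rho_{22}=0$.
\end{lemma}

\begin{proof}
In the coordinate frame, \eqref{E1.2} gives $\rho=\rho_{22}\,dx^2\otimes dx^2$, where
$$\rho_{22}=\Gamma_{11}{}^1\Gamma_{22}{}^1+\Gamma_{12}{}^1(\Gamma_{22}{}^2-\Gamma_{12}{}^1)\,.$$
Moreover, $\nabla dx^2=-\Gamma_{22}{}^2\,dx^2\otimes dx^2$. Thus $dh:=\exp(\Gamma_{22}{}^2x^2)\,dx^2$ is
parallel, $\alpha=4(\Gamma_{22}{}^2)^2/\rho_{22}$, and
$\nabla df=(f''-\Gamma_{22}{}^2f')\,dx^2\otimes dx^2$ for $f=f(x^2)$. Apply Lemma~\ref{L2.2}~(3).
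\end{proof}

\subsection{An invariant choice of $df$}

\begin{lemma}\label{L2.5}
If $\M$ is a soliton and is not a wave surface, then there is an invariant closed $1$-form $\theta$ with
$\nabla\theta+\rho^s=0$.
\end{lemma}

\begin{proof}
Let $f$ be a local potential. If there is no non-zero local parallel $1$-form, then $\theta:=df$ does not
depend on the choice of $f$, and we are done.

Otherwise there is a parallel $dh\ne0$ near each point. By Lemma~\ref{L2.2}~(1), $dh$ is unique up to scale
and $df$ is unique up to adding a multiple of $dh$. Whether $df\wedge dh$ vanishes at a point is independent
of these choices. By homogeneity and Lemma~\ref{L2.2}~(2), it vanishes nowhere. Use $(x^1,x^2):=(f,h)$ as
coordinates. The vector field $\partial_1$ is also independent of the choices, so it is invariant, and
$\rho(\partial_1,\cdot)=0$. The equations $\nabla dh=0$ and $\nabla df=-\rho^s$ say that
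$$
\Gamma_{ij}{}^2=0,\qquad\Gamma_{11}{}^1=0,\qquad p:=\Gamma_{12}{}^1=\tfrac12\rho_{21},\qquad
q:=\Gamma_{22}{}^1=\rho_{22}\,.
$$
Computing $R(\partial_1,\partial_2)\partial_j=\rho_{2j}\partial_1$ from these symbols gives
$$\partial_1p=2p,\qquad\partial_1q-\partial_2p-p^2=q\,.$$
The form $\beta:=\rho(\cdot,\partial_1)=2p\,dh$ is invariant. If $\beta\ne0$, let $T:=\beta\otimes\beta$ and
$k:=4$. If $\beta=0$, let $T:=\rho=q\,dh\otimes dh$ and $k:=1$. In either case $T$ is invariant and nowhere
zero, and the equations above show that
$$T=\pm e^{k(f+b(h))}\,dh\otimes dh$$
for some function $b$. Let $\theta:=d(f+b(h))$. Then $\nabla T=k\,\theta\otimes T$, so $\theta$ is invariant.
Consequently, so is
$$\nabla\theta+\rho^s=b''(h)\,dh\otimes dh=\pm b''(h)e^{-k(f+b(h))}\,T\,.$$
The coefficient of $T$ must be constant. Applying $\partial_1$ to it yields $b''=0$.
\end{proof}

\section{Skew-symmetric Ricci tensor}\label{S3}

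Suppose that $\rho^s=0$. Then $\rho$ is an area form, and \eqref{E1.1} becomes $R(X,Y)=-\rho(X,Y)\Id$. Define
an invariant $1$-form $\phi$, vector field $W$, and endomorphism $B$ by
$$\nabla\rho=\phi\otimes\rho,\qquad\rho(W,\cdot)=\phi,\qquad BX=\nabla_XW\,.$$
The curvature acts on $\rho$ by $d\phi(X,Y)\rho=R(X,Y)\rho=2\rho(X,Y)\rho$. On the other hand,
skew-symmetrizing $(\nabla_X\phi)(Y)=\phi(X)\phi(Y)+\rho(BX,Y)$ gives $d\phi=(\Tr B)\rho$. Thus
\begin{equation}\label{E3.1}
d\phi=2\rho,\qquad\Tr B=2\,.
\end{equation}
In particular, $\phi$ and $W$ vanish nowhere, and $W$ spans $\ker\phi$.

\begin{definition}\rm
We call $\M$ {\it exceptional} if $\rho^s=0$ and $\nabla_WW=W$.
\end{definition}

\begin{lemma}\label{L3.2}
\ \begin{enumerate}
\item If $\rho^s=0$ and $\M$ is not exceptional, then $\M$ has a non-zero invariant closed $1$-form.
\item Any two exceptional surfaces are isomorphic.
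\end{enumerate}
\end{lemma}

\begin{proof}
If $BW$ is independent of $W$, let $U:=BW$. If $BW=\mu W$ with $\mu\ne1$, then $B$ has the second eigenvalue
$2-\mu\ne\mu$; let $U$ be the corresponding eigenvector with $\phi(U)=1$. In both cases $(W,U)$ is an
invariant frame, so $[W,U]$ has constant components. Some non-zero constant combination of the dual coframe
annihilates $[W,U]$, and is therefore closed. This proves Assertion~1.

Now let $BW=W$. Since $B-\Id$ is trace free and annihilates $W$, we have $BX=X+\kappa\phi(X)W$, where $\kappa$
is invariant and hence constant. Therefore
$$R(X,Y)W=(\nabla_XB)Y-(\nabla_YB)X=\kappa\{d\phi(X,Y)W+\phi(Y)BX-\phi(X)BY\}\,.$$
Taking $X=W$ and $\phi(Y)=1$ gives $-W=3\kappa W$, so $\kappa=-\frac13$.

By \eqref{E3.1}, the connection $D_XY:=\nabla_XY+\frac12\phi(X)Y$ has zero curvature. It satisfies $D\rho=0$
and $D_XW=X+\frac16\phi(X)W$. Choose a $D$-parallel frame $(E_1,E_2)$ near a point $P$ with $E_1(P)=W(P)$ and
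$\rho(E_1,E_2)=1$. Writing $W=w^1E_1+w^2E_2$, we have
\begin{gather*}
\phi(E_1)=-w^2,\qquad\phi(E_2)=w^1,\\
E_i(w^j)=\delta_i^j+\tfrac16\phi(E_i)w^j,\qquad\nabla_{E_i}E_j=-\tfrac12\phi(E_i)E_j\,.
\end{gather*}
The matrix $(E_i(w^j))$ has determinant $1$, so $(w^1,w^2)$ are coordinates near $P=(1,0)$. In these
coordinates the displayed formulas determine the frame and the connection, and they contain no parameters.
This proves Assertion~2.
\end{proof}

\begin{corollary}\label{C3.3}
Let $\M$ be a soliton which is neither a wave surface nor exceptional. Then there are an invariant closed
$1$-form $\omega\ne0$ and a constant $a$ with $\rho^s=-a\nabla\omega$.
\end{corollary}

\begin{proof}
If the form $\theta$ of Lemma~\ref{L2.5} is non-zero, take $\omega=\theta$ and $a=1$. Otherwise $\rho^s=0$;
take $a=0$ and use Lemma~\ref{L3.2}~(1).
\end{proof}

\section{Affine gradient Ricci solitons}\label{S4}

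\subsection{Adapted frames}\label{S4.1}
Let $\M$, $\omega$, and $a$ be as in Corollary~\ref{C3.3}. The tensor $S:=-\nabla\omega$ is symmetric and
invariant, and $\rho^s=aS$. It is not of the form $s\,\omega\otimes\omega$. Indeed, $s$ would be constant;
writing $\omega=du$, the form $e^{su}du$ would be parallel and $au$ would be a potential, contrary to
Lemma~\ref{L2.2}~(2).

Consider frames with $\omega(e_1)=1$ and $\omega(e_2)=0$. We have just seen that $(S_{12},S_{22})\ne(0,0)$, and
by homogeneity $S_{22}$ vanishes everywhere or nowhere. By rescaling $e_2$ and adding a multiple of $e_2$ to
$e_1$, we can arrange exactly one of
$$
\text{(I)}\quad S_{12}=0,\ S_{22}=\varepsilon=\pm1,\qquad\qquad
\text{(II)}\quad S_{11}=S_{12}=1,\ S_{22}=0\,.
$$
We call such a frame {\it adapted} to $\omega$. It is unique up to the sign of $e_2$ in (I), and unique in
(II). Affine germs carry adapted frames to adapted frames. So the entries of $A_1$ and $A_2$ are the same at
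all points up to sign, and by continuity they are constant.

Since $\omega(\nabla_{e_i}e_j)=S_{ij}$, the first row of $A_i$ is $(S_{i1},S_{i2})$, and
$[e_1,e_2]=\lambda e_2$ for a constant $\lambda$. If $\omega$ is multiplied by a constant $\nu\ne0$, then the
adapted frame becomes $(\nu^{-1}e_1+ke_2,\,le_2)$ for constants $k$ and $l$, so $\lambda$ becomes
$\lambda/\nu$. We may therefore assume that $\lambda\in\{0,1\}$.

\begin{lemma}\label{L4.1}
\ \begin{enumerate}
\item A soliton which is neither a wave surface nor exceptional is isomorphic to some
$\mathcal P_{a,c}^\varepsilon$ or $\mathcal Q_c$.
\item The surfaces $\mathcal P_{a,c}^\varepsilon$ and $\mathcal Q_c$ have the potentials $a\log(x^1)$ and $0$,
respectively. They are not flat and are not wave surfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
We impose $\rho^s=aS$ in an adapted frame, using \eqref{E1.2}.

\smallbreak\noindent{\bf Case 1. The frame satisfies (I).} For some constants $s,c,r,t$,
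\begin{gather*}
A_1=\begin{pmatrix}s&0\\c&r+\lambda\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&\varepsilon\\r&t\end{pmatrix},\\
R(e_1,e_2)=\begin{pmatrix}-\varepsilon c&\varepsilon(s-r-2\lambda)\\
r(r-s)-tc&\varepsilon c-\lambda t\end{pmatrix}.
\end{gather*}
The $22$, $12$, and $11$ components of $\rho^s=aS$ are
$$s=r+a+2\lambda,\qquad\lambda t=2\varepsilon c,\qquad2\lambda r+tc=a^2+2\lambda a\,,$$
where the first equation has been used to simplify the third. Also $\rho_{21}=-\varepsilon c$, so $\rho=0$
exactly when $a=c=0$. Since $\lambda=0$ would force $c=0$ and then $a=0$, we have $\lambda=1$. The equations
become $t=2\varepsilon c$ and \eqref{E1.3}. Reversing $e_2$ changes the signs of $c$ and $t$ only, so we may
take $c\ge0$. These are the matrices of $\mathcal P_{a,c}^\varepsilon$.

\smallbreak\noindent{\bf Case 2. The frame satisfies (II).} For some constants $c,r,t$,
\begin{gather*}
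A_1=\begin{pmatrix}1&1\\c&r+\lambda\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&0\\r&t\end{pmatrix},\\
R(e_1,e_2)=\begin{pmatrix}r-\lambda&t-1\\r^2-r+c(1-t)&-r-\lambda t\end{pmatrix}.
\end{gather*}
The same three components give, in turn, $t=1$, $r=a$, and $r-r^2=a$. Thus $r=a=0$ and
$R(e_1,e_2)=-\lambda\Id$, so $\lambda=1$. These are the matrices of $\mathcal Q_c$.

\smallbreak
In both cases $[e_1,e_2]=e_2$, so the dual coframe $(\omega,\zeta)$ satisfies $d\zeta=-\omega\wedge\zeta$.
Write $\omega=dx^1/x^1$ with $x^1>0$. Then $x^1\zeta$ is closed, say $x^1\zeta=dx^2$, and
$e_i=x^1\partial_i$. This proves Assertion~1.

Conversely, on the models the standard frame satisfies (I) or (II) for $\omega=dx^1/x^1$, and the same
computation gives $\rho^s=-a\nabla\omega$ and $\rho\ne0$. If $a=0$, then $\rho$ is skew-symmetric. If $a\ne0$,
then $e_2$ annihilates the potential $a\log(x^1)$ while $\rho(e_2,e_2)=\varepsilon a\ne0$. Neither is possible
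on a wave surface, by the definition and Lemma~\ref{L2.2}~(3).
\end{proof}

\subsection{The Type~$\mathcal B$ models}

\begin{lemma}\label{L4.2}
\ \begin{enumerate}
\item The surface $\mathcal N_2^{1/2}$ is exceptional. Among the surfaces $\mathcal P_{a,c}^\varepsilon$ and
$\mathcal Q_c$, exactly one is exceptional, namely $\mathcal P^+_{0,3/\sqrt2}$.
\item No two of the surfaces $\mathcal P_{a,c}^\varepsilon$ and $\mathcal Q_c$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
On a Type~$\mathcal B$ model with $\rho^s=0$, we have $\phi(e_i)=-\Tr A_i$. So in the standard frame
$$W=(w^1,w^2)=\rho_{12}^{-1}(-\Tr A_2,\Tr A_1),\qquad\nabla_WW=(w^1A_1+w^2A_2)W\,.$$
For $\mathcal N_2^{1/2}$, \eqref{E1.2} gives $R(e_1,e_2)=-\frac32\Id$; thus $\rho^s=0$ and
$W=(-2,0)=\nabla_WW$. For $\mathcal Q_c$, we have $W=(-2,2)$ and $\nabla_WW=(-4,4c)\ne W$. For
$\mathcal P_{a,c}^\varepsilon$, the condition $\rho^s=0$ means $a=0$. Then $r=-\varepsilon c^2$ and
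$W=(-2,(2r+3)/(\varepsilon c))$, and the first component of $\nabla_WW$ is
$$4(r+2)-(2r+3)^2/r=-4-9/r\,.$$
This equals $-2$ exactly when $\varepsilon=1$ and $c^2=\frac92$. In that case $w^2=-\frac43c$, and the second
component of $\nabla_WW$ is $4c-\frac{64}3c+16c=w^2$. This proves Assertion~1.

For Assertion~2 it now suffices to compare non-exceptional models. An invariant $1$-form on a connected open
subset of a Type~$\mathcal B$ model is preserved by the germs of elements of $G$. It therefore equals
$(m\,dx^1+n\,dx^2)/x^1$ for constants $m$ and $n$, and it is closed only if $n=0$. Hence, by
Corollary~\ref{C3.3}, $\omega:=dx^1/x^1$ is invariant on each model in question. For the same reason, an
affine germ between two of these models pulls $\omega$ back to $\nu\omega$ for a constant $\nu$. It pulls the
standard frame back to a frame which is adapted to $\nu\omega$ and has $\lambda=1$. The scaling rule of
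Section~\ref{S4.1} gives $\nu=1$. So the germ matches the standard frames, up to the sign of $e_2$ in (I). The
two models thus lie in the same family, and they have the same matrices since $c\ge0$ in (I). The matrices
determine $c$ and, in (I), also $\varepsilon$ and $a=s-r-2$.
\end{proof}

\begin{lemma}\label{L4.3}
A Type~$\mathcal B$ model of Definition~\ref{D1.1} has a non-zero local parallel $1$-form if and only if it is
$\mathcal P_{-2,0}^\pm$, or $\mathcal P_{-1/2,c}^-$ with $c^2=\frac38$. The parallel $1$-forms are then the
constant multiples of $dx^2-2c\,dx^1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L2.2}~(1), $\rho$ must be degenerate, which excludes $\mathcal Q_c$ and $\mathcal N_2^{1/2}$.
Since $\rho$ has constant components in the standard frame, the same assertion shows that a non-zero parallel
form is $e^u\xi$ for a function $u$ and a constant row vector $\xi=(m,n)\ne0$. Such a form is parallel if and
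only if $\xi A_i=e_i(u)\xi$ for $i=1,2$. The $e_i(u)$ are then constant, so $e_2(u)=[e_1,e_2]u=0$. On
$\mathcal P_{a,c}^\varepsilon$,
$$\xi A_2=(nr,\ \varepsilon(m+2cn))\,.$$
This vanishes exactly when $r=0$ and, up to scale, $\xi=(-2c,1)$. Then $\xi A_1=(c-2cs,1)$ with $s=a+2$, so the
remaining condition is $e_1(u)=1$ and $c(2a+1)=0$. By \eqref{E1.3}, $r=0$ means $a^2+2a=2\varepsilon c^2$. If
$c=0$, then $a\ne0$ and so $a=-2$. If $a=-\frac12$, then $\varepsilon=-1$ and $c^2=\frac38$. In both cases
$e^u\xi$ is a constant multiple of $x^1\xi=dx^2-2c\,dx^1$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{T4.4}
A non-flat locally homogeneous affine surface is a soliton if and only if it is isomorphic to a surface in the
list below. The potentials $f$ of each surface are exactly those indicated, where $c_0,c_1\in\mathbb R$.
\begin{enumerate}
\item $\M_4^0$ {\rm(}$\cong\M_1\cong\M_4^c$ for all $c${\rm)}. Here $f=f(x^2)$ and $f''-2f'+1=0$.
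\smallbreak
\item $\M_3^c$ {\rm(}$\cong\M_2^c\cong\M_3^{-1-c}\cong\M_2^{-1-c}${\rm)} for $c\ge-\frac12$, $c\ne0$. Here
$f=f(x^2)$ and $f''-(1+2c)f'+c(1+c)=0$.
\smallbreak
\item $\M_5^c$ for $c\ge0$. Here $f=f(x^2)$ and $f''-2cf'+1+c^2=0$.
\smallbreak
\item $\mathcal N_2^{1/2}$ {\rm(}$\cong\mathcal P^+_{0,3/\sqrt2}${\rm)}. Here $f$ is constant.
\smallbreak
\item $\mathcal Q_c$ for $c\in\mathbb R$. Here $f$ is constant.
\smallbreak
\item $\mathcal P_{a,c}^\varepsilon$ for $\varepsilon=\pm1$, $c\ge0$, and $(a,c)\ne(0,0)$, other than
$\mathcal P^+_{0,3/\sqrt2}$. Here:
\begin{enumerate}
\item $f$ is constant if $a=0$;
\item $f=-2\log(x^1)+c_1x^2+c_0$ on $\mathcal P_{-2,0}^\pm$;
\item $f=-\frac12\log(x^1)+c_1(x^2-2cx^1)+c_0$ on $\mathcal P_{-1/2,c}^-$ with $c^2=\frac38$;
\item $f=a\log(x^1)+c_0$ in all other cases.
\end{enumerate}
\end{enumerate}
Surfaces from different items, or from the same item with different parameters, are not isomorphic.
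\end{theorem}

\begin{proof}
A soliton is a wave surface, is exceptional, or is neither. These three classes are preserved by isomorphisms.
They are disjoint, since $\rho\ne0$ is symmetric in the first and skew-symmetric in the second.

By Lemma~\ref{L2.3}, wave surfaces are classified by the pair $(\alpha,\sigma)$, which satisfies
$\sigma\alpha\ge0$. The table in Definition~\ref{D1.1} shows that Items~1--3 realize each such pair exactly
once. Indeed, the $\M_3^c$ with $-\frac12\le c<0$ give $\sigma=-1$ and $\alpha\le0$. For $\sigma=1$, the
$\M_5^c$ with $c\ge0$ give $0\le\alpha<16$, the surface $\M_4^0$ gives $\alpha=16$, and the $\M_3^c$ with $c>0$
give $\alpha>16$. The isomorphisms in parentheses follow from the same table, and Lemma~\ref{L2.4} gives the
potentials.

By Lemma~\ref{L3.2}~(2) and Lemma~\ref{L4.2}~(1), the exceptional surfaces form the single class of Item~4. By
Lemmas~\ref{L4.1} and \ref{L4.2}, Items~5 and 6 list each remaining soliton exactly once. Finally,
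Lemma~\ref{L4.1}~(2) provides one potential for each surface in Items~4--6. All others are obtained by adding a
function with parallel differential, and Lemma~\ref{L4.3} determines these functions.
\end{proof}

\begin{remark}\rm
Theorem~\ref{T4.4} is \cite[Theorem~4.12]{BGG}, with three slips in the arXiv statement corrected.
\begin{enumerate}
\item The equations in Items~1--3 are printed there with $f$ in place of $f'$, and with two coefficients
interchanged in Item~1. The equations above agree with \cite[Lemma~4.2]{BGG}.
\item Since $\M_3^c\cong\M_3^{-1-c}$, the restriction $c\ge-\frac12$ is needed to avoid repetition.
\item The surface isomorphic to $\mathcal N_2^{1/2}$ is $\mathcal P^+_{0,3/\sqrt2}$, as in
\cite[Remark~4.5]{BGG}, and not $\mathcal P^-_{0,3/\sqrt2}$. It must be left out of Item~6, again to avoid
repetition.
\end{enumerate}
\end{remark}

\end{document}
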